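\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\HH{\mathsf H}
\def\HHH{\mathsf{HH}}
\def\Ext{\mathsf{Ext}}
\def\Hom{\mathsf{Hom}}
\def\Tor{\mathsf{Tor}}

\begin{document}

\title{Inert arrows, injective bimodules and Hochschild (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cibils, Lanzilotta, Marcos and Solotar on the Hochschild (co)homology of a bound quiver algebra from which inert arrows are deleted, or to which arrows are added. The main tool is an injective resolution of the coefficients. Relative homological algebra and the Jacobi-Zariski sequence are not needed, and the enlarged algebra may be infinite dimensional.
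\end{abstract}

\section{Introduction}

Let $B$ be a bound quiver algebra, and let $A$ be obtained from it by adding arrows but no relations. C. Cibils, M. Lanzilotta, E.N. Marcos and A. Solotar proved in \cite{CLMS} that $A$ and $B$ have the same Hochschild homology in degrees $n\geq 2$. For $A$ finite dimensional, they also proved that in these degrees $\HHH^n(A)$ is the direct sum of $\HHH^n(B)$ and of explicit $\Ext$ spaces from injective to projective $B$-modules. The purpose of this note is to obtain both results by an elementary argument.

The proof in \cite{CLMS} presents $A$ as a tensor algebra over $B$, builds a relative projective resolution of $A$ with an explicit contracting homotopy, and passes from relative to ordinary (co)homology through A. Kaygun's Jacobi-Zariski sequence \cite{KAYGUN}. Sequences of Jacobi-Zariski type were later used for more general extensions, in large degrees, see \cite{BOUNDED,IM}. Degree one is treated separately in \cite{CLMSS}. K. Erdmann, C. Psaroudakis and \O. Solberg \cite{EPS} compare the modules and the bimodules over $A$ and $B$ by means of cleft extensions, when the added arrows generate an ideal of square zero.

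In Section \ref{tools} we observe that in an injective $A$-bimodule, an element commuting with $B$ can have arbitrarily prescribed commutators with the new arrows, subject only to the obvious condition on their endpoints. The reason is that there is no relation to check when one lets a new arrow act on a module. Applied to an injective resolution, this compares the cohomologies of $A$ and $B$ in all degrees and with any coefficients. No resolution of $A$ is constructed and no homotopy is written down.

In Section \ref{homology} the homological theorem follows by duality. In Section \ref{cohomology} we read off the cohomological formula, without the hypothesis that $A$ is finite dimensional. The degree one theorems of \cite{CLMSS} come from the same exact sequence. Section \ref{examples} has two examples.

The ideas involved have a history. Lemma \ref{paths} is \cite[Proposition 4.4]{CLMS}, which we prove directly on paths. Lemma \ref{key}(b) is a dual form of the exactness of the resolution in \cite[Theorem 2.5]{CLMS}; for the description of such resolutions by universal derivations see G.M. Bergman and W. Dicks \cite{BD}. Its proof uses the classical passage from a derivation to an extension of bimodules. Derivations are extended across new arrows in \cite[Theorem 3.6]{CLMSS}, and the principle that derivations control all higher cohomology goes back to M. Barr and G.S. Rinehart \cite{BR}; compare the theorem on coproducts in \cite{BB}. Our contribution is the shortcut through injective coefficients.

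\section{New arrows and injective bimodules}\label{tools}

Let $k$ be a field. We write $\otimes=\otimes_k$ and $V'=\Hom_k(V,k)$. Quivers are finite, and paths are composed from right to left, so that $a=t(a)\,a\,s(a)$ for an arrow $a$ with source $s(a)$ and target $t(a)$. A \emph{bound quiver algebra} is a quotient $kQ/I$ by an admissible ideal; it is finite dimensional.

We use the following textbook facts, see \cite[Chapter IX]{CE}. Let $\Lambda$ be a $k$-algebra, let $X$ be a $\Lambda$-bimodule, and put
$$X^\Lambda=\{x\in X\mid ux=xu \text{ for all } u\in\Lambda\}.$$
The Hochschild cohomology $\HH^*(\Lambda,X)$ is the cohomology of $(J^\bullet)^\Lambda$, for any resolution $X\to J^\bullet$ by injective bimodules. The homology $\HH_*(\Lambda,X)=\Tor_*^{\Lambda\otimes\Lambda^{\mathsf{op}}}(X,\Lambda)$ vanishes in positive degrees if $X$ is a projective bimodule. For $X=\Lambda$ we write $\HHH^*(\Lambda)$ and $\HHH_*(\Lambda)$. These spaces are also computed by the standard complexes $\Hom_k(\Lambda^{\otimes\bullet},X)$ and $X\otimes\Lambda^{\otimes\bullet}$. Hence homology commutes with direct sums in $X$, so does cohomology if $\Lambda$ is finite dimensional, and
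\begin{equation}\label{dual}
\HH_n(\Lambda,X)'\simeq\HH^n(\Lambda,X').
\end{equation}
Finally, for a left module $U$ and a finite dimensional right module $V$ we have $U\otimes V\simeq\Hom_k(V',U)$, so that \cite[IX, 4.4]{CE} gives
\begin{equation}\label{ext}
\HH^n(\Lambda,U\otimes V)\simeq\Ext^n_\Lambda(V',U).
\end{equation}

The terminology below is that of \cite{CLMS}.

\begin{defi}
Let $B=kQ/I$ be a bound quiver algebra. Enlarge $Q$ to a quiver $Q_F$ with the same vertices by a finite set $F$ of \emph{new arrows}, and put $B_F=kQ_F/\langle I\rangle$. For a sequence $\gamma=(a_m,\dots,a_1)$ of new arrows with $m\geq1$, put
$$s(\gamma)=s(a_1),\qquad t(\gamma)=t(a_m),\qquad \dim_k\gamma=\prod_{i=1}^{m-1}\dim_k s(a_{i+1})Bt(a_i),$$
the empty product being $1$. The sequences with $\dim_k\gamma\neq0$ are the \emph{relative paths}, and they form a set $\Gamma$. A relative path is a \emph{relative cycle} if $s(\gamma)Bt(\gamma)\neq0$.
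\end{defi}

For the rest of this section $A=B_F$. An integer placed before a module denotes a number of copies.

\begin{lemm}\label{paths}
The algebra $B$ is a subalgebra of $A$, and as $B$-bimodules
$$A\simeq B\oplus\bigoplus_{\gamma\in\Gamma}\dim_k\gamma\ \bigl(Bt(\gamma)\otimes s(\gamma)B\bigr).$$
In particular $A/B$ is a projective $B$-bimodule, and $A$ is projective as a left and as a right $B$-module.
\end{lemm}

\begin{proof}
Cutting each path of $Q_F$ at its new arrows gives
$$kQ_F=kQ\ \oplus\bigoplus_{(a_m,\dots,a_1)} kQ\,t(a_m)\otimes s(a_m)\,kQ\,t(a_{m-1})\otimes\cdots\otimes s(a_1)\,kQ.$$
The ideal $\langle I\rangle$ is spanned by the products $prq$, with $p,q$ paths and $r\in I$. As $r$ contains no new arrow, this is the span of $I\subset kQ$ and of the tensors having one factor in $I$. Passing to the quotient therefore replaces every $kQ$ by $B$. The actions of $B$ are on the two outer factors, and the inner factors form a vector space of dimension $\dim_k\gamma$. Lastly, $Bt(\gamma)\otimes s(\gamma)B$ is a direct summand of $B\otimes B$.
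\end{proof}

The powers of a relative cycle are relative paths, while in the absence of relative cycles no arrow occurs twice in a relative path. Thus $A$ is finite dimensional exactly when there is no relative cycle.

\begin{lemm}\label{key}
Let $J$ be an injective $A$-bimodule.
\begin{itemize}
\item[(a)] $J$ is injective as a $B$-bimodule.
\item[(b)] The following sequence, where $\partial(x)=(xa-ax)_{a\in F}$, is exact:
$$0\longrightarrow J^A\longrightarrow J^B\stackrel{\partial}{\longrightarrow}\bigoplus_{a\in F}t(a)Js(a)\longrightarrow0.$$
\end{itemize}
\end{lemm}

\begin{proof}
(a) The functor $\Hom_{B-B}(-,J)\simeq\Hom_{A-A}(A\otimes_B-\otimes_BA,\,J)$ is exact, since $A$ is projective over $B$ on each side.

(b) An element of $J^B$ commutes with the vertices, so $\partial$ takes values in the space indicated. Its kernel is $J^A$ because $B$ and $F$ generate $A$.

Let $x_a\in t(a)Js(a)$ be given for each $a\in F$. On $M=A\oplus J$ keep the left action of $B$ and the right action of $A$, but let each new arrow act on the left by
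$$a\cdot(u,y)=(au,\ ay+x_au).$$
This operator is right $A$-linear and goes from $s(a)M$ to $t(a)M$, vanishing on $(1-s(a))M$. The relations $I$ still hold, as they involve no new arrow. So $M$ is an $A$-bimodule, with sub-bimodule $J$ and quotient $A$. Since $J$ is injective, $M\to A$ has a bimodule section. It sends $1$ to an element $(1,x)$ of $M^A$. Commutation of $(1,x)$ with $B$ says that $x\in J^B$, and commutation with $a$ says that $ax+x_a=xa$. Hence $\partial(x)=(x_a)_{a\in F}$.
\end{proof}

\begin{theo}\label{compare}
For every $A$-bimodule $X$ and every $n\geq2$,
$$\HH^n(A,X)\simeq\HH^n(B,X).$$
In low degrees there is an exact sequence
\begin{equation}\label{low}
0\to X^A\to X^B\to\bigoplus_{a\in F}t(a)Xs(a)\to\HH^1(A,X)\to\HH^1(B,X)\to0.
\end{equation}
\end{theo}

\begin{proof}
Let $X\to J^\bullet$ be a resolution by injective $A$-bimodules. As $\partial$ commutes with bimodule maps, Lemma \ref{key}(b) gives a short exact sequence of complexes
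$$0\longrightarrow (J^\bullet)^A\longrightarrow (J^\bullet)^B\longrightarrow\bigoplus_{a\in F}t(a)J^\bullet s(a)\longrightarrow0.$$
The first computes $\HH^*(A,X)$. The second computes $\HH^*(B,X)$, by Lemma \ref{key}(a). Multiplying by idempotents is exact, so the third has cohomology $\bigoplus_a t(a)Xs(a)$ in degree $0$ and none elsewhere. The long exact cohomology sequence is the statement.
\end{proof}

\section{Homology}\label{homology}

Let $A=kQ/\langle R\rangle$ be a bound quiver algebra, with $R$ a minimal set of relations. An arrow is \emph{inert} if it occurs in no element of $R$. For a set $D$ of inert arrows, $A_{\setminus D}$ is the algebra given by the quiver $Q$ without the arrows of $D$, and by the relations $R$. Sending the arrows of $D$ to zero fixes $R$, which shows that $R$ still generates an admissible ideal. By construction $A=(A_{\setminus D})_D$, so deleting inert arrows is undone by adding new ones.

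\begin{theo}[{\cite[Theorems 3.2 and 3.6]{CLMS}}]\label{homo}
Let $B$ be a bound quiver algebra and let $F$ be a set of new arrows. Then
$$\HHH_n(B_F)\simeq\HHH_n(B)\qquad\text{for } n\geq2.$$
In particular $\HHH_n(A)\simeq\HHH_n(A_{\setminus D})$ for $n\geq 2$, for every bound quiver algebra $A$ and every set $D$ of inert arrows.
\end{theo}

\begin{proof}
Put $A=B_F$. By (\ref{dual}) and Theorem \ref{compare},
$$\HHH_n(A)'\simeq\HH^n(A,A')\simeq\HH^n(B,A')\simeq\HH_n(B,A)'.$$
By Lemma \ref{paths}, $A$ is the direct sum of $B$ and a projective $B$-bimodule, so $\HH_n(B,A)\simeq\HHH_n(B)$. This space is finite dimensional, hence $\HHH_n(A)$ has the same finite dimension.
\end{proof}

\begin{rema}
If there is no relative cycle, the same proof works for $n=0,1$, and so contains \cite[Theorem 5.5]{CLMSS}. Indeed $s(a)At(a)=0$ for $a\in F$: by Lemma \ref{paths}, a nonzero element would give a relative cycle $a$ or $a\gamma$. Hence $t(a)A's(a)=0$, and (\ref{low}) gives $\HH^n(A,A')\simeq\HH^n(B,A')$ for $n=0,1$. Moreover $\HH_0(B,Bt(\gamma)\otimes s(\gamma)B)\simeq s(\gamma)Bt(\gamma)=0$ for every $\gamma\in\Gamma$.
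\end{rema}

\section{Cohomology}\label{cohomology}

We state the result for deleted arrows first, and deduce it from the result for added arrows.

\begin{theo}[{\cite[Theorems 4.1 and 4.2]{CLMS}}]\label{delete}
Let $A$ be a bound quiver algebra, let $D$ be a set of inert arrows, let $B=A_{\setminus D}$, and let $\Gamma$ be the set of relative paths formed from $D$. For $n\geq2$,
$$\dim_k\HHH^n(A)-\dim_k\HHH^n(B)=\sum_{\gamma\in\Gamma}\dim_k\gamma\ \dim_k\Ext^n_B\bigl((s(\gamma)B)',Bt(\gamma)\bigr).$$
If $D$ consists of one arrow, from $e$ to $f$, this number equals $\dim_k\Ext^n_A((eA)',Af)$.
\end{theo}

\begin{rema}
In the arXiv text of \cite{CLMS}, Theorems 4.1 and 4.2 display source and target in the opposite order from Theorem 4.6, from which they are deduced. We keep the order of Theorem 4.6 throughout. Example \ref{order} shows that it is the correct one for the convention $a=t(a)\,a\,s(a)$.
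\end{rema}

The next statement is \cite[Theorem 4.6]{CLMS} without its hypothesis that there are no relative cycles.

\begin{theo}\label{add}
Let $B$ be a bound quiver algebra and let $F$ be a set of new arrows. For $n\geq2$,
$$\HHH^n(B_F)\simeq\HHH^n(B)\oplus\bigoplus_{\gamma\in\Gamma}\dim_k\gamma\ \Ext^n_B\bigl((s(\gamma)B)',Bt(\gamma)\bigr).$$
\end{theo}

\begin{proof}
By Theorem \ref{compare} the left hand side is $\HH^n(B,B_F)$. Since $B$ is finite dimensional, $\HH^n(B,-)$ commutes with the direct sum of Lemma \ref{paths}. Apply (\ref{ext}) to each summand $Bt(\gamma)\otimes s(\gamma)B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delete}]
The formula follows by taking dimensions in Theorem \ref{add}, with $F=D$. Suppose that $D=\{a\}$, with $a$ from $e$ to $f$. As $A$ is finite dimensional, $a$ is not a relative cycle, that is $eBf=0$. Then $\Gamma=\{a\}$ and $A\simeq B\oplus(Bf\otimes eB)$, whence $Af=Bf$ and $eA=eB$. By (\ref{ext}) and Theorem \ref{compare},
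\[
\Ext^n_A((eA)',Af)\simeq\HH^n(A,Af\otimes eA)\simeq\HH^n(B,Bf\otimes eB)\simeq\Ext^n_B((eB)',Bf).\qedhere
\]
\end{proof}

\begin{rema}
If $A=B_F$ is finite dimensional, the sequence (\ref{low}) for $X=A$ gives
\begin{align*}
\dim_k\HHH^1(A)-\dim_k\HHH^0(A)={}&\dim_k\HH^1(B,A)-\dim_k\HH^0(B,A)\\
&+\sum_{a\in F}\dim_k t(a)As(a).
\end{align*}
The decomposition of $\HH^n(B,A)$ in the proof of Theorem \ref{add} holds for every $n\geq0$. Substituting it yields the formula of \cite[Theorem 4.2]{CLMSS}.
\end{rema}

\section{Examples}\label{examples}

\begin{exam}\label{order}
Let $B$ be given by $1\stackrel{\alpha}{\to}2\stackrel{\beta}{\to}3$ with the relation $\beta\alpha=0$, and let $A$ be obtained by adding an arrow $a$ from $1$ to $3$. Write $e_i$ and $S_i$ for the idempotent and the simple module at $i$. Then $(e_1B)'=S_1$ and $Be_3=S_3$. The resolution
$$0\to Be_3\to Be_2\to Be_1\to S_1\to0$$
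gives $\Ext^2_B(S_1,S_3)\simeq k$. Hence $\HHH^2(A)\simeq\HHH^2(B)\oplus k$, the additional class being that of the deformation $\beta\alpha=\lambda a$. Exchanging source and target would miss this class, because $(e_3B)'\simeq Be_2$ is projective.
\end{exam}

\begin{exam}
If $B$ is selfinjective, the $\Ext$ spaces in Theorem \ref{add} vanish. So $\HHH^n(B_F)\simeq\HHH^n(B)$ for $n\geq2$ and for every set $F$ of new arrows, whether or not it creates relative cycles. For instance, the algebras $k\langle x,y_1,\dots,y_r\rangle/\langle x^2\rangle$ and $k[x]/\langle x^2\rangle$ have isomorphic Hochschild cohomology in each degree $n\geq2$.
\end{exam}

\end{document}
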